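\documentclass[aps,nofootinbib,reprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bb}{$0\nu \beta \beta$}
\newcommand{\mbb}{m_{\beta \beta}}
\newcommand{\NH}{$\mathcal{NH}$}
\newcommand{\IH}{$\mathcal{IH}$}
\newcommand{\meV}{\text{meV}}
\newcommand{\eV}{\text{eV}}
\newcommand{\el}{\text{e}}
\newcommand{\Neff}{N_{\text{eff}}}
\newcommand{\Sc}{\Sigma_{\text{c}}}

\begin{document}

\title{Neutrinoless double beta decay and cosmology for arbitrary relic neutrino spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cosmological limits on the Majorana effective mass $\mbb$, which governs neutrinoless double beta decay (\bb), assume that relic neutrinos have a thermal spectrum. Without this assumption the data fix only the product of mass and abundance, and neutrino masses of $1\,\eV$ have been found to be allowed.
In this letter, we show that the second law of thermodynamics restores the limit. We obtain the exact minimum of the relic mass density at given entropy and $\Neff$, for arbitrary spectra and in the presence of $g$ new light degrees of freedom.
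If neutrinos lose no entropy to photons or matter and are stable at late times, a limit on $\mbb$ follows if and only if $g<(21/4)(3.044/\Neff)^3$.
For $g=0$, the same data that allowed $1\,\eV$ give $\mbb<55$ $(69)\,\meV$ for the normal (inverted) hierarchy, and the DESI DR2 results give $\mbb<33$ $(55)\,\meV$, at 90\%\,C.\,L.\ or more. With one new light scalar, whatever its early interactions, the latter values become $72$ $(83)\,\meV$.
\end{abstract}

\maketitle

\section{Introduction}

The observation of neutrinoless double beta decay (\bb) would show that lepton number is violated. When the transition is due to the three known neutrinos, its amplitude is proportional to
\begin{equation} \label{eq:mbb}
	\mbb \equiv \biggl| \sum_{i=1}^3 U_{\el i}^2\, m_i \biggr| \le \sum_{i=1}^3 |U_{\el i}|^2\, m_i ,
\end{equation}
where $m_i$ are the neutrino masses and $U$ is the mixing matrix. Equality holds for a suitable choice of the unknown Majorana phases~\cite{Vissani}. An upper limit on $\mbb$ therefore requires one on the masses.

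Dell'Oro, Marcocci, Viel and Vissani~\cite{DMVV} took this limit from cosmology and found $\mbb<57\,\meV$ at $2\sigma$ and $\mbb<75\,\meV$ at $3\sigma$. They concluded that a larger signal would point either to another decay mechanism or to a failure of the cosmological assumptions.

One of these assumptions, shared by the later analyses~\cite{Agostini,Jimenez}, is that the relic neutrinos keep their standard spectrum and abundance. It has no direct experimental test, and the new physics responsible for Majorana masses could violate it. Here we remove it and determine the best limit on $\mbb$ that energy and entropy then imply.

\section{Results from cosmological surveys}

Oscillations fix the three masses in terms of the lightest one, $m$. For the normal hierarchy (\NH), $m_1=m$ and the $3\sigma$ ranges of Ref.~\cite{Capozzi26} lie within
\begin{equation} \label{eq:NH}
	\left\{
	\begin{aligned}
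		m_2^2-m^2 &\in [72,\,77]\,\meV^2 \\
		m_3^2-m^2 &\in [2469,\,2555]\,\meV^2 .
	\end{aligned}
	\right.
\end{equation}
For the inverted hierarchy (\IH), $m_3=m$ and
\begin{equation} \label{eq:IH}
	\left\{
	\begin{aligned}
		m_1^2-m^2 &\in [2392,\,2492]\,\meV^2 \\
		m_2^2-m^2 &\in [2466,\,2567]\,\meV^2 .
	\end{aligned}
	\right.
\end{equation}
In both cases $\sin^2\theta_{12}\le 0.322$ and $0.020\le\sin^2\theta_{13}\le 0.024$. The same analysis favors the \NH\ at $3.9\sigma$. The sum $\Sigma\equiv m_1+m_2+m_3$ cannot be smaller than about $59\,\meV$.

For thermal relics, the recent 95\%\,C.\,L.\ upper limits on $\Sigma$ include:
$64.2\,\meV$, from the baryon acoustic oscillations (BAOs) of DESI DR2 and the cosmic microwave background (CMB)~\cite{Elbers};
$53.7\,\meV$, with further CMB data and the Lyman-$\alpha$ forest~\cite{Chaves};
$163\,\meV$, if dark energy is allowed to evolve~\cite{Elbers}.
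Including oscillation data, Ref.~\cite{Elbers} finds $m<23\,\meV$, which corresponds to $\mbb\lesssim 24\,\meV$ for the \NH. With a prior on the masses and uniformly distributed phases, Ref.~\cite{Jimenez} obtains the 95\% credible interval $(0.95\text{--}11.55)\,\meV$ for $\mbb$.

The surveys, however, respond to energy densities. Let us take as a reference three Fermi-Dirac neutrinos with no chemical potential and with the temperature $T_0$ that gives the standard effective number of species, $\Neff=3.044$~\cite{Neff}. We call $n_0$ the number density of one of them (about $113\,\text{cm}^{-3}$ today), and $\rho_0$ and $s_0$ the energy and entropy densities of all three while they are relativistic. The measured quantities are
\begin{equation} \label{eq:obs}
	\Sc \equiv \sum_{i=1}^3 m_i\,\frac{n_i}{n_0},
	\qquad
	R\equiv\frac{\rho}{\rho_0}=\frac{\Neff}{3.044}.
\end{equation}
Here $n_i$ is the actual number density of $\nu_i$, and $\rho$ is the early energy density of all radiation other than photons.

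Fewer and more energetic neutrinos give a smaller $\Sc$ at the same $R$. Following earlier work on non-thermal spectra~\cite{Cuoco}, Oldengott \emph{et al.}~\cite{Oldengott} relaxed the mass limit by 90\% in this way. Neutrinos can also be converted into new light particles~\cite{Farzan,EST}. Alvey, Escudero and Sabti~\cite{Alvey} compared very different spectra and found that Planck and BAO data are sensitive only to the two quantities of Eq.~(\ref{eq:obs}). They showed that $\Sigma\sim 3\,\eV$ is then allowed. This leaves room for $\mbb\sim 1\,\eV$, far above the laboratory limit of $86\,\meV$ ($2\sigma$)~\cite{Capozzi25}. Such scenarios deserve attention now that the limits on $\Sigma$ have reached the minimum required by oscillations.

We shall use three sets of inputs:
\begin{equation} \label{eq:inputs}
	\begin{aligned}
		\text{A}:&\quad \Sc<125\,\meV, &\quad \Neff&<3.4 \\
		\text{B}:&\quad \Sc<\hphantom{1}75\,\meV, & \Neff&<3.5 \\
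		\text{C}:&\quad \Sc<\hphantom{1}55\,\meV, & \Neff&<3.2 .
	\end{aligned}
\end{equation}
Set A contains the 95\%\,C.\,L.\ results $\sum_i m_in_i<14\,\eV\,\text{cm}^{-3}$ and $\Neff=3.0\pm0.4$ of Ref.~\cite{Alvey}, which are marginalized over a wide family of spectra and over dark radiation.
Set B contains the 95\%\,C.\,L.\ results $\Sigma<74.1\,\meV$ and $\Neff=3.16^{+0.34}_{-0.33}$ of the fit of Ref.~\cite{Elbers} in which both parameters are free.
In each of these sets the two inequalities hold together with probability at least 90\%, whatever their correlation.
Set C puts side by side two separate fits, namely the limit of Ref.~\cite{Chaves} and $\Neff=2.86\pm0.13$ ($1\sigma$)~\cite{ACT}. It is indicative only, and we assign no confidence level to it.

These inputs call for some care. All three assume a cosmological constant. The fits behind B and C also use thermal spectra and the standard relation between helium and $\Neff$. In reading them as limits on $\Sc$ and $R$ for general spectra, we rely on the numerical finding of Ref.~\cite{Alvey}, which we have not tested on the newer data. Ref.~\cite{Figueroa} finds that diluting the neutrinos by photon injection does not relax the mass limit, so in that case our reading is conservative. The results of the next section do not depend on these matters.

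\section{Results from thermodynamics}

In the fits of Refs.~\cite{Oldengott,Alvey} the relic spectrum is chosen freely. It must, however, evolve from the thermal spectrum left by the weak interactions.

We call \emph{neutrino sector} the three neutrinos, with two helicities each, together with any new light particles with which they share entropy. If the latter have $g_b$ bosonic and $g_f$ fermionic states, we set $g=g_b+7g_f/8$. For instance, $g=1$ for a real scalar such as a Majoron, and $g=7/4$ for a Weyl fermion. Our hypotheses are that
\begin{itemize}
	\item[$i)$] the neutrinos decouple from the electromagnetic plasma as in the Standard Model;
	\item[$ii)$] from then until a time $t_1$, earlier than the epochs probed by the CMB, the comoving entropies of the plasma and of non-relativistic matter do not grow;
	\item[$iii)$] at $t_1$ the neutrino sector is a free relativistic gas. Afterwards the neutrinos are free and stable, with constant masses, and the new particles remain relativistic.
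\end{itemize}
The dynamics between decoupling and $t_1$ is otherwise arbitrary. It may include self-interactions, decays, annihilations, resonant conversions, short-lived heavy mediators and the injection of energy into the sector. No form of equilibrium is assumed.

Let $f_a(\mathbf p)$ be the mean occupation numbers at $t_1$, where $a$ labels mass eigenstate and helicity. We define
\begin{equation} \label{eq:s}
	\begin{gathered}
	s=\sum_a\int\!\frac{d^3p}{(2\pi)^3}\,h_\pm(f_a), \\
	h_\pm(f)=-f\ln f\mp(1\mp f)\ln(1\mp f),
	\end{gathered}
\end{equation}
with upper signs for fermions and lower signs for bosons. This is the largest entropy density of any quantum state with these occupation numbers~\cite{Wehrl}, so flavor coherence and correlations can only make the true entropy smaller than $s$. By $i)$, $ii)$ and the second law, the true entropy is at least the standard one. Hence
\begin{equation} \label{eq:second}
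	s\ge\sigma s_0
\end{equation}
with $\sigma=1$.\footnote{The Standard Model spectra differ from the reference one at the percent level and have the same total energy. Their entropy thus differs from $s_0$ only at second order in the distortion. All our limits for $\sigma=1$ remain valid for $\sigma=0.9998$.}
We keep $\sigma>0$ as a parameter, since $\sigma<1$ describes a failure of $i)$ or $ii)$, such as a late heating of the photons.

Our main result is the following. \emph{Every state that satisfies Eq.~(\ref{eq:second}) obeys, for every $\mu>0$,}
\begin{equation} \label{eq:main}
	\Sc\ \ge\ F(\mu)\equiv C\mu\left\{\sigma-\left[R^3\,G(\mu)\right]^{1/4}\right\},
\end{equation}
\emph{where}
\begin{equation} \label{eq:defs}
	\begin{gathered}
	G(\mu)=\bar\varphi+\frac{4g}{21},\qquad
	\bar\varphi=\frac13\sum_{i=1}^3\varphi\!\left(\frac{m_i}{\mu}\right),\\
	\varphi(\xi)=\frac{720}{7\pi^4}\sum_{k=1}^\infty\frac{(-1)^{k+1}\,\el^{-k\xi}}{k^4},\\
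	C=\frac{s_0}{n_0}=\frac{7\pi^4}{45\,\zeta(3)}\simeq12.6055 .
	\end{gathered}
\end{equation}
\emph{Moreover, for $m>0$, $\sup_\mu F(\mu)$ is the exact infimum of $\Sc$ over all such states with the given $R$.}

The parameter $\mu$ is a Lagrange multiplier with the dimension of a mass. The inequality follows in three steps from the variational principle of Gibbs~\cite{Jaynes}:
\begin{itemize}
	\item[-] the function $h_\pm$ is strictly concave, with $h_\pm'(f)=\ln[(1\mp f)/f]$. Maximizing $h_\pm(f)-yf$ for any $y>0$, we get
	\begin{equation} \label{eq:mode}
		h_\pm(f)\le yf\pm\ln(1\pm\el^{-y}),
	\end{equation}
	with equality if and only if $f=1/(\el^y\pm1)$.

	\item[-] for any $T>0$, we choose $y=p/T+m_i/\mu$ for the modes of $\nu_i$ and $y=p/T$ for those of the new particles. Summed over all modes, the terms $yf$ give $\rho/T+n_0\Sc/\mu$. Expanding the logarithm,
	\begin{equation} \label{eq:int}
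		\int\!\frac{d^3p}{(2\pi)^3}\ln\bigl(1+\el^{-p/T-\xi}\bigr)=\frac78\,\frac{\pi^2T^3}{90}\,\varphi(\xi),
	\end{equation}
	which also shows that $\varphi$ decreases from $\varphi(0)=1$ to $0$. Each bosonic state contributes $\pi^2T^3/90$. The logarithms therefore add up to $(21/4)\,G\,\pi^2T^3/90$.

	\item[-] we divide by $s_0=21\pi^2T_0^3/90$ and use $\rho_0=3T_0s_0/4$. With $\tau=T/T_0$,
	\begin{equation} \label{eq:tau}
		\frac{s}{s_0}\le\frac{3R}{4\tau}+\frac{\tau^3G}{4}+\frac{\Sc}{C\mu}.
	\end{equation}
	The sum of the first two terms is smallest for $\tau^4=R/G$, where it equals $(R^3G)^{1/4}$. Together with Eq.~(\ref{eq:second}), this gives Eq.~(\ref{eq:main}).
\end{itemize}

To prove that the bound is optimal, we consider the states
\begin{equation} \label{eq:extremal}
	f_{\nu_i}=\frac{1}{\el^{\,p/T+m_i/\mu}+1},\qquad
	f_{\text{new}}=\frac{1}{\el^{\,p/T}\pm1},
\end{equation}
with $\tau^4=R/G(\mu)$. Their energy density is $\tau^4G\rho_0=R\rho_0$, as required. They saturate Eq.~(\ref{eq:mode}) in every mode, so that
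\begin{equation} \label{eq:smu}
	\frac{s(\mu)}{s_0}=\left[R^3G(\mu)\right]^{1/4}+\frac{\Sc(\mu)}{C\mu}.
\end{equation}
This is a continuous function of $\mu$, and its last term vanishes at both ends. Indeed, for $\mu\to\infty$ the densities stay finite. For $\mu\to0$, the inequality $G\ge\varphi(m/\mu)/3$ gives $\tau^3=O(\el^{3m/(4\mu)})$, and so $n_i=O(\tau^3\el^{-m/\mu})=O(\el^{-m/(4\mu)})$. The limits of $s(\mu)/s_0$ at $\mu=0$ and $\mu=\infty$ are thus
\begin{equation}
	\sigma_-=\left[\frac{4g}{21}R^3\right]^{1/4},\quad
	\sigma_+=\left[\Bigl(1+\frac{4g}{21}\Bigr)R^3\right]^{1/4}.
\end{equation}
There are three cases:
\begin{itemize}
	\item[-] if $\sigma_-<\sigma<\sigma_+$, some $\mu$ gives $s(\mu)=\sigma s_0$. By Eq.~(\ref{eq:smu}) this state has $\Sc=F(\mu)$, and the bound is attained.
	\item[-] if $\sigma\le\sigma_-$, Eq.~(\ref{eq:smu}) shows that all the states of Eq.~(\ref{eq:extremal}) satisfy Eq.~(\ref{eq:second}). Letting $\mu\to0$, we find $\inf\Sc=0=\sup F$, whatever the masses.
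	\item[-] if $\sigma>\sigma_+$, then $F\to\infty$ for $\mu\to\infty$ and no state exists. On the boundary $\sigma=\sigma_+$, the thermal state $\mu=\infty$ is allowed. It has $\Sc=\tau^3\Sigma$, which equals the limit of $F$ because $\varphi'(0)=-12/C$.
\end{itemize}
This completes the proof.

The condition $\sigma_-<\sigma$ can be written as
\begin{equation} \label{eq:gstar}
	g<g_{\text{crit}}\equiv\frac{21}{4}\,\sigma^4\left(\frac{3.044}{\Neff}\right)^3 .
\end{equation}
When it holds, we can fix $\xi$ so large that $R^3[\varphi(\xi)+4g/21]<\sigma^4$ and take $\mu=m/\xi$. Eq.~(\ref{eq:main}) then bounds $\Sc$ from below by a positive multiple of $m$. When it fails, we are in the second case above. Therefore, \emph{the second law turns the limits on $\Sc$ and $\Neff$ into a limit on $\mbb$ if and only if $g<g_{\text{crit}}$}. For $\sigma=1$, the sets A, B and C give $g_{\text{crit}}=3.77$, $3.45$ and $4.52$.

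It is useful to see how the usual relation $\Sc=\Sigma$ is recovered. For $g=0$, $\sigma=1$ and $R=1+\epsilon$, the expansion at large $\mu$ and small $\epsilon$ reads
\begin{equation}
	F\simeq\Sigma-\frac{3C\epsilon\mu}{4}-\frac{3V}{2C\mu},\quad
	V\equiv K\sum_i m_i^2-\Sigma^2,
\end{equation}
with $K=7\pi^6/[1215\,\zeta(3)^2]\simeq3.833$. Its maximum is $\Sigma-\sqrt{9\epsilon V/2}$. At $\Neff=3.044$ no reduction of $\Sc$ is possible. Because of the square root, though, an increase of $\Neff$ by $0.01$ already allows the smallest $\Sc$ to drop from $59$ to about $49\,\meV$. A nearly standard $\Neff$ is thus not enough to justify setting $\Sc=\Sigma$ at the present precision.

Some ingredients of this argument have been used before. Fermi-Dirac spectra with a fugacity were applied to relic neutrinos in Ref.~\cite{Birrell}, and the exclusion principle was used in Ref.~\cite{Bauer} to limit their density from above. We are not aware of an earlier statement of Eq.~(\ref{eq:main}) or Eq.~(\ref{eq:gstar}).

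\section{Implications for the \bb~experiments}

The largest $\mbb$ compatible with given limits on $\Sc$ and $\Neff$ is the right-hand side of Eq.~(\ref{eq:mbb}), evaluated at the largest $m$ for which $\sup_\mu F$ does not exceed the limit on $\Sc$. Table~\ref{tab:limits} reports upper bounds on this value. They require no prior on the lightest mass or on the Majorana phases, beyond the priors of the cosmological fits themselves.

\begin{table}[tb]
	\centering
	\begin{tabular}{lcrrr}
		\hline\hline
		Mass spectrum & \quad$g$\quad & \multicolumn{3}{c}{Upper limit on $\mbb$ [meV]} \\
		\cline{3-5}
		 & & \hspace{25pt}A & \hspace{25pt}B & \hspace{25pt}C \\
		\hline
		\NH & 0 & 55 & 33 & 17 \\
		\IH & 0 & 69 & 55 & -- \\
		\NH & 1 & 111 & 72 & 35 \\
		\IH & 1 & 118 & 83 & 55 \\
		\hline\hline
	\end{tabular}
	\caption{Limits on $\mbb$ for arbitrary relic spectra, with $\sigma=1$ and the inputs of Eq.~(\ref{eq:inputs}). The dash means that no state is allowed. Column C is indicative only.}
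	\label{tab:limits}
\end{table}

Since Eq.~(\ref{eq:main}) holds for every $\mu$, each entry can be verified by a single evaluation of $F$:
\begin{itemize}
	\item[-] $F$ increases with each $m_i$ and decreases with $R$. We therefore take $\Neff$ at its upper limit and the splittings at the lower ends of Eqs.~(\ref{eq:NH}) and (\ref{eq:IH}). For A, B and C one has $R^3=1.3935$, $1.5201$ and $1.1618$.
	\item[-] the series for $\varphi$ is alternating, with decreasing terms. Stopping at the fifth term overestimates $\varphi$ and hence underestimates $F$. For a massless neutrino we use $\varphi(0)=1$.
	\item[-] if $F(\mu)$ exceeds the limit on $\Sc$ at $m=\hat m$, then every $m\ge\hat m$ is excluded. Suitable pairs $(\hat m,\mu)$ are listed in Table~\ref{tab:check}.
	\item[-] we evaluate Eq.~(\ref{eq:mbb}) at $m=\hat m$, with the splittings at their upper ends and the angles that maximize it. The weights $|U_{\el i}|^2$ are $(0.6617,\,0.3143,\,0.024)$ for the \NH\ and $(0.6644,\,0.3156,\,0.020)$ for the \IH.
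\end{itemize}
The limits then hold throughout the $3\sigma$ ranges of the oscillation parameters.

As an example, consider set B with $g=0$ and the \NH. For $\hat m=31.5\,\meV$ the masses are $(31.5,\,32.62,\,58.83)\,\meV$. With $\mu=19\,\meV$, the three values of $\varphi$ are $0.1989$, $0.1876$ and $0.0476$, so that $\bar\varphi=0.1447$ and $(R^3G)^{1/4}=0.6848$. Then
\begin{equation}
	F\simeq12.6055\times19\times0.3152\,\meV>75.4\,\meV ,
\end{equation}
which is excluded. Hence $m<31.5\,\meV$ and $\mbb<32.6\,\meV$.

\begin{table}[tb]
	\centering
	\begin{tabular}{llcrrrrr}
		\hline\hline
		Input & & $g$ & $\hat m$ & \ $\mu$ & $\bar\varphi$\hspace{8pt} & $F$\hspace{4pt} & $\mbb$ \\
		\hline
		A & \NH & 0 & 54.2 & 32 & 0.1618 & 125.4 & 55.0 \\
		A & \IH & 0 & 47.5 & 32 & 0.1610 & 125.7 & 68.7 \\
		A & \NH & 1 & 110.0 & 57 & 0.1430 & 125.2 & 110.4 \\
		A & \IH & 1 & 106.5 & 57 & 0.1430 & 125.2 & 117.6 \\
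		\hline
		B & \NH & 0 & 31.5 & 19 & 0.1447 & 75.4 & 32.6 \\
		B & \IH & 0 & 22.5 & 22 & 0.1836 & 75.7 & 54.4 \\
		B & \NH & 1 & 71.0 & 35 & 0.1206 & 75.3 & 71.6 \\
		B & \IH & 1 & 65.5 & 35 & 0.1209 & 75.2 & 82.2 \\
		\hline
		C & \NH & 0 & 15.2 & 30 & 0.4573 & 55.3 & 16.9 \\
		C & \IH & 0 & 0 & 45 & 0.5642 & 56.8 & -- \\
		C & \NH & 1 & 33.8 & 27 & 0.2319 & 55.4 & 34.9 \\
		C & \IH & 1 & 24.0 & 30 & 0.2662 & 55.4 & 55.0 \\
		\hline
		B & \NH & 2 & 177.0 & 65 & 0.0667 & 75.1 & 177.3 \\
		B$'$ & \NH & 0 & 38.0 & 19 & 0.1053 & 76.0 & 39.0 \\
		B$''$ & \NH & 0 & 78.0 & 38 & 0.1198 & 166.0 & 78.6 \\
		\hline\hline
	\end{tabular}
	\caption{Evaluations of Eq.~(\ref{eq:main}) that establish the limits. Masses, $\mu$ and $F$ are in meV; $F$ is rounded down and $\mbb$ is rounded up. B$'$ is set B with $\sigma=0.95$, and B$''$ is set B with the weaker limit $\Sc<165\,\meV$.}
	\label{tab:check}
\end{table}

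Column A allows a direct comparison with the earlier analysis of general spectra. The data that admit $\Sigma\sim3\,\eV$ in Ref.~\cite{Alvey} imply, for $g=0$, that $\Sigma<0.19\,\eV$ and $\mbb<69\,\meV$ in either hierarchy. This is a gain of more than an order of magnitude, and it comes entirely from Eq.~(\ref{eq:second}).

With set B and $g=0$, the limits are $33\,\meV$ (\NH) and $55\,\meV$ (\IH). They can be compared with the $2\sigma$ values of $41$ and $57\,\meV$ that Ref.~\cite{DMVV} obtained for exactly thermal relics. Even with a new light scalar, they stay below the laboratory limit quoted above.

The last three rows of Table~\ref{tab:check} show how the \NH\ limit responds to weaker assumptions. For $g=2$ it becomes $178\,\meV$, and the laboratory searches are then more restrictive. A loss of 5\% of the entropy moves it from $33$ to $39\,\meV$. If the limit on $\Sc$ is relaxed to $165\,\meV$, as for evolving dark energy, it becomes $79\,\meV$.

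\section{Conclusion}

A cosmological limit on $\mbb$ does not require the relic neutrinos to be thermal. It is enough that they once were, and that few new light states are available to take up their entropy. Eq.~(\ref{eq:main}) gives the best limit that follows from energy and entropy alone, and Eq.~(\ref{eq:gstar}) says exactly when such a limit exists. A specific model may be more tightly constrained, since it need not produce the states of Eq.~(\ref{eq:extremal}).

We have not lowered the limits that hold for strictly thermal relics~\cite{Elbers,Jimenez}. Nor does our argument cover neutrinos that decay or annihilate after $t_1$~\cite{Beacom,Abellan}, or whose masses change at late times.

Within hypotheses $i)$--$iii)$, the result tells how a future signal should be read. Suppose that set B and the \NH\ are confirmed, and that \bb\ is due to the exchange of the three light neutrinos. A value of $\mbb$ above $33\,\meV$ could not be explained by any distortion of the relic spectrum alone, and would require new light particles. Above $72\,\meV$, a single real scalar would not be enough.

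\begin{thebibliography}{99}

\bibitem{Vissani} F.~Vissani, JHEP {\bf 06}, 022 (1999).

\bibitem{DMVV} S.~Dell'Oro, S.~Marcocci, M.~Viel and F.~Vissani, JCAP {\bf 12}, 023 (2015), arXiv:1505.02722.

\bibitem{Agostini} M.~Agostini, G.~Benato, S.~Dell'Oro, S.~Pirro and F.~Vissani, Phys.\ Rev.\ D {\bf 103}, 033008 (2021), arXiv:2012.13938.

\bibitem{Jimenez} R.~Jimenez, C.~Pe\~na Garay, F.~Simpson and L.~Verde, arXiv:2606.18987.

\bibitem{Capozzi26} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662, Table II.

\bibitem{Elbers} W.~Elbers \emph{et al.} (DESI Collaboration), arXiv:2503.14744.

\bibitem{Chaves} J.~Chaves-Montero \emph{et al.}, arXiv:2601.21432.

\bibitem{Neff} J.~Froustey, C.~Pitrou and M.~C.~Volpe, JCAP {\bf 12}, 015 (2020); J.~J.~Bennett \emph{et al.}, JCAP {\bf 04}, 073 (2021).

\bibitem{Cuoco} A.~Cuoco, J.~Lesgourgues, G.~Mangano and S.~Pastor, Phys.\ Rev.\ D {\bf 71}, 123501 (2005).

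\bibitem{Oldengott} I.~M.~Oldengott, G.~Barenboim, S.~Kahlen, J.~Salvado and D.~J.~Schwarz, JCAP {\bf 04}, 049 (2019), arXiv:1901.04352.

\bibitem{Farzan} Y.~Farzan and S.~Hannestad, JCAP {\bf 02}, 058 (2016).

\bibitem{EST} M.~Escudero, T.~Schwetz and J.~Terol-Calvo, JHEP {\bf 02}, 142 (2023).

\bibitem{Alvey} J.~Alvey, M.~Escudero and N.~Sabti, JCAP {\bf 02}, 037 (2022), arXiv:2111.12726.

\bibitem{Capozzi25} F.~Capozzi, W.~Giar\`e, E.~Lisi, A.~Marrone, A.~Melchiorri and A.~Palazzo, arXiv:2503.07752.

\bibitem{ACT} E.~Calabrese \emph{et al.} (ACT Collaboration), arXiv:2503.14454.

\bibitem{Figueroa} S.~J.~Figueroa, A.~C.~Sobotka and A.~L.~Erickcek, arXiv:2609.15970.

\bibitem{Wehrl} A.~Wehrl, Rev.\ Mod.\ Phys.\ {\bf 50}, 221 (1978).

\bibitem{Jaynes} E.~T.~Jaynes, Phys.\ Rev.\ {\bf 106}, 620 (1957).

\bibitem{Birrell} J.~Birrell, C.-T.~Yang, P.~Chen and J.~Rafelski, Phys.\ Rev.\ D {\bf 89}, 023008 (2014), arXiv:1212.6943.

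\bibitem{Bauer} M.~Bauer and J.~D.~Shergold, arXiv:2207.12413.

\bibitem{Beacom} J.~F.~Beacom, N.~F.~Bell and S.~Dodelson, Phys.\ Rev.\ Lett.\ {\bf 93}, 121302 (2004).

\bibitem{Abellan} G.~Franco Abell\'an, arXiv:2601.04312.

\end{thebibliography}

\end{document}
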